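\documentclass[12pt,leqno]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\title{The number of families of tropical lines\\ on a smooth tropical surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\kb}{\mathcal{B}}
\newcommand{\sub}{\subseteq}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
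\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Subdiv}{Subdiv}
\DeclareMathOperator{\val}{val}

\begin{document}
\maketitle

\begin{abstract}
We count the infinite families of tropical lines on smooth tropical surfaces in $\rr^3$. On general surfaces of degree $\delta\geq4$ the largest possible number is exactly $2\varphi(\delta)$, where $\varphi$ is Euler's function, and on general cubics it is $7$. On arbitrary smooth surfaces it has order $\delta^2$. We also find smooth tropical hypersurfaces of every degree in $\rr^n$ with infinitely many tropical $d$-planes, whenever $n\geq 2d+1$.
\end{abstract}

\section{Introduction}
Linear spaces on hypersurfaces are a good test of how closely tropical geometry follows classical geometry. Over the complex numbers one has the following two facts:
\begin{enumerate}[(I)]
\item The lines on a smooth surface of degree at least three in $\mathbb P^3$ are finite in number.
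\item A general hypersurface of large degree in $\mathbb P^n$ contains no linear space of positive dimension.
\end{enumerate}

Vigeland \cite[Theorem 9.2]{Vig} discovered that both fail for tropical surfaces. In each degree he found a full dimensional cone of smooth tropical surfaces carrying an infinite family of tropical lines. He also showed that in degree at least three the number of families is finite. Bogart and Katz \cite{BK}, Brugall\'e and Shaw \cite{BS} and Geiger \cite{Ge} have since studied which of these lines lift to algebraic lines. Hampe and Joswig \cite{HJ} found a general cubic surface with three families, Panizzut and Vigeland \cite{PV} classified the positions, or {\em motifs}, of lines on general surfaces, and Joswig, Panizzut and Sturmfels \cite{JPS} listed the occurrences of motifs on cubics by computer. As far as we know, it has remained open how many families a surface of degree $\delta$ can carry.

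The tropical lines on a surface $X$ form a polyhedral set. By a {\em family} on $X$ we mean a connected component of this set with more than one point. A surface is {\em general} if its coefficients avoid an explicit finite union of proper linear subspaces (Definition \ref{def:general}). Our main result replaces Vigeland's single family by the optimal number:

\begin{theor}
The maximal number of families of tropical lines on a general smooth tropical surface of degree $\delta$ is $7$ for $\delta=3$, and $2\varphi(\delta)$ for every $\delta\geq4$. In each degree there is a full dimensional secondary cone in which all surfaces have at least this many families.
\end{theor}

Special surfaces can have many more families, and we determine the order of growth:

\begin{theor}
The maximal number of families of tropical lines on a smooth tropical surface of degree $\delta\geq3$ lies between $\frac12\sum_{m\leq\delta}\varphi(m)\sim\frac{3}{2\pi^2}\delta^2$ and $141\,\delta^2$.
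\end{theor}

Turning to (II), we extend Vigeland's theorem, which is the case $(n,d)=(3,1)$ below, to higher dimensions:

\begin{theor}
Let $d\geq1$ and $n\geq2d+1$. In every degree there is a full dimensional cone of smooth tropical hypersurfaces in $\rr^n$ with infinitely many tropical $d$-planes. For $n\geq 2d+2$ these planes form a set of dimension $(d+1)(n-d-1)$, the largest possible on any tropical hypersurface.
\end{theor}

In degree at least two, the range $n\geq2d+1$ cannot be enlarged (Remark \ref{rem:lef}). We do not determine the best constant in the second theorem, nor the largest dimension in the third when $n=2d+1\geq5$.

Section \ref{sec:basic} fixes the notation. The next two sections are combinatorial: Section \ref{sec:constr} provides the triangulations we need, and Section \ref{sec:farey} bounds how many tetrahedra of a certain kind fit into one triangulation. Sections \ref{sec:rays} and \ref{sec:fam} describe how a tropical line can move on a smooth surface. The three theorems are proved in Sections \ref{sec:general}, \ref{sec:special} and \ref{sec:higher}.

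\section{Tropical surfaces and tropical lines}\label{sec:basic}
\subsection{Tropical hypersurfaces}
We use the conventions of \cite{Vig}, written in homogeneous coordinates. Thus $\rr^n=\rr^{n+1}/\rr(1,\dotsc,1)$, and $\Ga^n_\delta$ is the simplex of all $a\in\rr^{n+1}_{\geq0}$ with coordinate sum $\delta$. Consider a tropical polynomial
$$f(x)=\max_a\{\la_a+\inner ax\},$$
where $a$ runs through the lattice points of $\Ga_\delta^n$. Let $\sigma(x)$ be the convex hull of the points $a$ attaining the maximum at $x$. The hypersurface of $f$ is $X=\{x\mid\dim\sigma(x)\geq1\}$. The polytopes $\sigma(x)$ form the regular subdivision $\Subdiv_X$, and the cell of $X$ dual to $\tau\in\Subdiv_X$ is $\tau^\vee=\{x\mid\tau\sub\sigma(x)\}$.

We say that $X$ is {\em smooth of degree $\delta$} if $\Subdiv_X$ is an elementary (unimodular) triangulation. A regular elementary triangulation is called an {\em RE-triangulation}. The vectors $\la$ inducing it form the interior of a full dimensional cone, its {\em secondary cone}.

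For surfaces we write $\Ga_\delta=\Ga_\delta^3$, and $(i,j,k,l)$ denotes a permutation of $(1,2,3,4)$. For a nonempty proper set $I$ of indices put
$$\om_I=-\sum_{i\in I}e_i,\qquad a_I=\sum_{i\in I}a_i,\qquad F_I=\{a\in\Ga_\delta\mid a_I=0\}.$$
So the $F_i$ are the facets of $\Ga_\delta$, and the $F_{ij}$ are its edges. We will use three immediate consequences of the definitions without comment:
\begin{itemize}
\item For $x'$ near $x$, $\sigma(x')$ is a face of $\sigma(x)$.
\item For small $t>0$, $\sigma(x+t\om_I)$ is the face of $\sigma(x)$ where $a_I$ is minimal, and $\sigma(x-t\om_I)$ is the face where it is maximal.
\item If $\sigma(x)$ has an edge in $F_I$, then $X$ contains the ray from $x$ in direction $\om_I$.
\end{itemize}

To a pair $\{a,b\}$ of lattice points of $\Ga_\delta$ we attach the plane $\la_a+\inner ax=\la_b+\inner bx$. We regard such pairs as edges of a graph.

\begin{dfn}\label{def:general}
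A smooth tropical surface is {\em general} if, whenever four distinct pairs form a forest, their planes have no common point.
\end{dfn}

For a forest, the four differences $\la_a-\la_b$ can be prescribed freely, while $x$ has three degrees of freedom. Hence the definition excludes only finitely many proper linear subspaces of coefficients.

\subsection{Families of tropical lines}
A {\em tropical line} of type $(ij)(kl)$ is given by two vertices $v,w\in\rr^3$ with $v-w\in\rr_{\geq0}\,\om_{ij}$. It consists of the middle edge $vw$, the rays from $v$ in directions $\om_i,\om_j$, and the rays from $w$ in directions $\om_k,\om_l$. It is {\em degenerate} if $v=w$. The space of all tropical lines is the union of three cones, one for each type, glued along the degenerate lines.

The set $\LL(X)$ of tropical lines contained in $X$ is a finite union of polyhedra \cite{La}.

\begin{dfn}
A {\em family} on $X$ is a connected component of $\LL(X)$ with more than one point.
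\end{dfn}

In particular, $X$ contains infinitely many tropical lines if and only if it carries a family.

\section{Constructing triangulations column by column}\label{sec:constr}
All our examples come from the chimney construction of elementary triangulations (see \cite[Section 2]{HPPS}), which we need in an explicit form.

Fix two indices $k,l$, and let $\pi\colon\Ga^n_\delta\to\Ga^{n-1}_\delta$ replace $a_k$ by $a_k+a_l$ and delete $a_l$. The lattice points over a lattice point $b$ form the {\em column} of $b$. They are distinguished by $a_l\in\{0,\dotsc,b_k\}$. Choose for each $b$ a set $R_b$ of $b_k$ real numbers, and put
$$h_b(y)=\sum_{u\in R_b}\max\{0,y-u\}.$$
This is a tropical polynomial in $y$, with slopes $0,1,\dotsc,b_k$. Let $x'$ denote $x$ with $x_l$ deleted.

\begin{lem}\label{lem:chimney}
Let $g$ be a lifting function inducing an RE-triangulation $\kb$ of $\Ga^{n-1}_\delta$, and suppose the sets $R_b$ are pairwise disjoint. For all large $N$, the tropical polynomial
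\begin{equation}\label{eq:chimney}
f(x)=\max_b\{Ng(b)+\inner b{x'}+h_b(x_l-x_k)\}
\end{equation}
induces an RE-triangulation of $\Ga^n_\delta$. Its maximal simplices are obtained as follows. Choose a maximal simplex $\tau\in\kb$, a vertex $b_0$ of $\tau$, and $y\in R_{b_0}$. From the column of each vertex $b$ of $\tau$, take the points for which $a_l$ is a one-sided slope of $h_b$ at $y$.
\end{lem}
\begin{proof}
The coefficients of $f$ are $N(g\circ\pi)+\eta$, where $\eta$ comes from the $h_b$. For large $N$, the induced subdivision is obtained by subdividing each prism $\pi^{-1}(\tau)$ according to $\eta$ (see \cite[Section 2.3]{DRS}). The vertices of $\tau$ are affinely independent, so for any value $y$ of $x_l-x_k$ we can choose $x'$ to make their columns tie. The maximal cells of the prism are therefore those described. Each has two points in the column of $b_0$, differing by $e_k-e_l$, and one point in every other column over $\tau$. Since $\tau$ is elementary, it is an elementary simplex.
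\end{proof}

For $n=3$ we identify $b$ with $(a_i,a_j)\in\zz^2_{\geq0}$, and write $|b|=a_i+a_j$. Then $R_b$ has $\delta-|b|$ elements. The {\em top} of the column is the point
$$\hat b=a_ie_i+a_je_j+(\delta-|b|)e_l\in F_k.$$

Order the primitive vectors $b\in\zz^2_{\geq0}$ with $|b|\leq\delta$ by slope. If $b,b'$ are consecutive, we call $\conv(0,b,b')$ a {\em Farey triangle}. There are $\sum_{m\leq\delta}\varphi(m)$ of them.

\begin{lem}\label{lem:base}
Let $\delta\geq3$. Some RE-triangulation of $\Ga^2_\delta$ contains all Farey triangles. In each of them $|b|\neq|b'|$, and the larger of these numbers is at least $3$.
\end{lem}
\begin{proof}
Lift $b$ to minus its Euclidean norm. Each maximal cell of the induced subdivision is spanned by the lattice points on two consecutive rays. Add a small strictly concave function, and then a much smaller generic one. The result is a regular triangulation which refines this subdivision and uses all lattice points. By Pick's theorem it is elementary, and the triangle at $0$ in each of the original cells is a Farey triangle.

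In particular $\det(b,b')=\pm1$, so $|b|$ and $|b'|$ are coprime. Also $|b|+|b'|>\delta$, since otherwise $b+b'$ would lie between $b$ and $b'$. The last claim follows.
\end{proof}

\section{Farey tetrahedra in $\Ga_\delta$}\label{sec:farey}
Let $\mm_m$ be the set of matrices $M=\mat pqrs$ with non-negative integer entries, determinant $\pm1$, and $p+q+r+s=m$. Note that all row sums and column sums of $M$ are positive.

\begin{lem}\label{lem:matrices}
\begin{enumerate}[a)]
\item If $b,b'\in\zz^2_{\geq0}$ satisfy $\det(b,b')=\pm1$ and $|b|<|b'|$, then the matrix with rows $b$ and $b'-b$ lies in $\mm_{|b'|}$.
\item For $m\geq2$, the set $\mm_m$ has at most $2\varphi(m)$ elements.
\end{enumerate}
\end{lem}
\begin{proof}
a) Write $b=(p,q)$ and $b'=(p',q')$. If $p>p'$, then $q'\geq q+2$, and $pq'-p'q\geq2$. The case $q>q'$ is symmetric.

b) The sum $b'$ of the rows is primitive with $|b'|=m$, which leaves $\varphi(m)$ choices. The sign of the determinant fixes the first row $b$ modulo $\zz b'$, and then $0<|b|<m$ fixes $b$.
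\end{proof}

\begin{dfn}
For $M\in\mm_m$, let $T(k,l,i,j;M)\sub\Ga_m$ be the tetrahedron with vertices
\begin{align*}
A&=me_k,& P&=(p+r)e_i+(q+s)e_j,\\
B&=(m-1)e_k+e_l,& Q&=pe_i+qe_j+(r+s)e_l.
\end{align*}
We call it a {\em Farey tetrahedron} of {\em class} $(k,l)$.
\end{dfn}

Exchanging $i$ and $j$ together with the columns of $M$ gives the same tetrahedron. The edges $AB$, $PQ$ and $AP$ lie in $F_{ij}$, $F_k$ and $F_l$ respectively. Elementary tetrahedra with edges in these three faces are the known source of families of lines \cite{Vig,BS,PV}. Vigeland's original example is $M=\mat10{\delta-2}1$.

We now examine which Farey tetrahedra can occur together. The key is the quarter turn
$$\rho\mat pqrs=\mat qspr,$$
which permutes $\mm_\delta$ and satisfies $\rho^4=1$.

\begin{lem}\label{lem:conflict}
Let $\delta\geq3$, and let $T=T(k,l,i,j;M)$ and $T'$ be Farey tetrahedra in an RE-triangulation of $\Ga_\delta$.
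\begin{enumerate}[a)]
\item If $T'$ has class $(k',l')$, then $k=k'$ if and only if $l=l'$.
\item $T'\neq T(l,i,j,k;\rho M)$. Moreover, the classes $(k,l)$, $(l,i)$ and $(i,k)$ do not all occur in the triangulation.
\item $T'\neq T(l,k,i,j;M)$.
\item If $T'=T(i,j,k,l;M')$, then $(r+s)(r'+s')<qq'$. In particular, $r'+s'\neq p+q$.
\end{enumerate}
\end{lem}
\begin{proof}
Represent the point dual to $T$ by the vector $x_T\in\rr^4$ with $f(x_T)=0$, and put $\xi=x_T-x_{T'}$. Then $\inner a\xi\geq0$ at the vertices of $T$, and $\inner a\xi\leq0$ at the vertices $A',B',P',Q'$ of $T'$. Equality holds exactly at common vertices. The only vertex of $\Ga_\delta$ in $T$ is $A$, so $k\neq k'$ implies $\xi_k>0>\xi_{k'}$.

a) Suppose $T'$ has class $(i,l)$. Then $\xi_k>0>\xi_i$, and $P$ gives $\xi_j>0$. As $P'$ has support $\{j,k\}$, we get $\inner{P'}\xi>0$, a contradiction. Suppose $T'$ has class $(k,i)$. Then $\xi_k=0$. The vertex $B\notin T'$ gives $\xi_l>0$, the vertex $B'$ gives $\xi_i\leq0$, and so $P$ gives $\xi_j\geq0$. As $P'$ has support $\{j,l\}$, we again get $\inner{P'}\xi>0$.

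b) Let $T'$ have class $(l,i)$, so that $\xi_k>0>\xi_l$. The vertex $P'$ has support $\{j,k\}$, and hence $\xi_j<0$. Then $P$ gives $\xi_i>0$. If $T''$ had class $(i,k)$, the vectors $x_T-x_{T'}$, $x_{T'}-x_{T''}$ and $x_{T''}-x_T$ would all have negative $j$-th coordinate, although their sum is zero. If $T'=T(l,i,j,k;\rho M)$, then $Q'=(p+r)e_i+qe_j+se_k$, and
$$\inner{Q'-Q}\xi=r\xi_i+s\xi_k-(r+s)\xi_l>0,$$
which is impossible.

c) Otherwise $\inner{Q'-Q}\xi=(r+s)(\xi_k-\xi_l)>0$.

d) We have $\xi_k>0>\xi_i$, and $P$ and $P'$ give $\xi_j>0>\xi_l$. The vertices $Q$ and $Q'$ give
$$q\,\xi_j\geq(r+s)|\xi_l|+p|\xi_i|,\qquad q'|\xi_l|\geq(r'+s')\,\xi_j+p'\xi_k.$$
Multiplying, we get $qq'\geq(r+s)(r'+s')$, strictly unless $p=p'=0$. But $p=p'=0$ forces $q=q'=1$ and $r+s=\delta-1>1$, which violates the inequality. Finally, $r'+s'=p+q$ would give $q\leq r'+s'$ and $q'\leq p'+q'=r+s$.
\end{proof}

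\begin{prop}\label{prop:packing}
For $\delta\geq3$, an RE-triangulation of $\Ga_\delta$ contains at most $2\varphi(\delta)$ Farey tetrahedra.
\end{prop}
\begin{proof}
Draw an arrow $k\to l$ for each class $(k,l)$ that occurs. By Lemma \ref{lem:conflict}a) and b), every index has at most one incoming and one outgoing arrow, and there is no cycle of length three. After renumbering, the arrows are therefore contained either in the cycle $1\to2\to3\to4\to1$, or in the two cycles $1\leftrightarrow2$ and $3\leftrightarrow4$. In each case we label the Farey tetrahedra injectively by elements of $\mm_\delta$.

In the first case, read indices modulo $4$, and give $T(k,k+1,k+2,k+3;M)$ the label $\rho^{-k}M$. Tetrahedra in consecutive classes have different labels by Lemma \ref{lem:conflict}b). Tetrahedra in opposite classes have different labels by Lemma \ref{lem:conflict}d), since the second row of $\rho^2M$ has sum $p+q$.

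In the second case, give $T(1,2,3,4;M)$ and $T(2,1,3,4;M)$ the label $M$, and give $T(3,4,1,2;M)$ and $T(4,3,1,2;M)$ the label $\rho^2M$. The labels are distinct by Lemma \ref{lem:conflict}c) and d); here we use that exchanging columns does not change row sums.

Lemma \ref{lem:matrices}b) now gives the bound.
\end{proof}

Cubic surfaces have a second source of families, the motif 3J of \cite{PV}. In an RE-triangulation of $\Ga_3$, call an edge $\eps\sub F_{kl}$ {\em active} if the triangulation contains both
\begin{equation}\label{eq:active}
\conv(\eps,\,C,\,2e_k+e_l)\quad\text{and}\quad\conv(\eps,\,C,\,e_k+2e_l),
\end{equation}
where $C$ is one of $e_i+e_k+e_l$ and $e_j+e_k+e_l$. The two candidates for $C$ lie on the same side of the triangle $\conv(\eps,2e_k+e_l)$, so $\eps$ determines $C$.

\begin{prop}\label{prop:cubic}
In an RE-triangulation of $\Ga_3$, the numbers of Farey tetrahedra and of active edges add up to at most $7$.
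\end{prop}
\begin{proof}
There are at most four Farey tetrahedra, so we may assume that there are at least four active edges. We write lattice points as words, and call a segment a {\em diagonal} if it joins interior lattice points of opposite edges of $\Ga_3$.

Both endpoints of an active edge in $F_{34}$ are joined to $0021$ and to $0012$. Hence such an edge forces one of the diagonals $[2100,0021]$ and $[1200,0012]$. Likewise, an active edge in $F_{24}$ forces one of $[2010,0201]$ and $[1020,0102]$. Each of the first two crosses each of the last two, at points proportional to $4221$, $2142$, $2412$ and $1224$. So all active edges lie on two opposite edges of $\Ga_3$, say $F_{12}$ and $F_{34}$.

One of these contains two active edges, so all four diagonals between $F_{12}$ and $F_{34}$ are present. Up to symmetries preserving $\{F_{12},F_{34}\}$, any other diagonal is $[2010,0201]$ or $[2010,0102]$. These cross $[2100,0021]$ and $[2100,0012]$ respectively, so no other diagonal is present. The edge $BP$ of a Farey tetrahedron is a diagonal, and therefore its class has $\{k,l\}=\{1,2\}$ or $\{3,4\}$. Matrices in $\mm_3$ have entries $0$ and $1$, so by Lemma \ref{lem:conflict}d) only one of the two possibilities occurs. We may assume it is $\{k,l\}=\{3,4\}$.

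A Farey tetrahedron with $r+s=2$ has $Q=e_i+2e_l$ for some $i\in\{1,2\}$. By Lemma \ref{lem:conflict}c) there is at most one for each $i$. Its edge $AQ$ crosses the segment from $3e_i$ to $2e_k+e_l$, so the edge in $F_{34}$ ending at $3e_i$ is not active. Thus these tetrahedra and the two outer edges in $F_{34}$ contribute at most $2$.

By Lemma \ref{lem:conflict}c) there are at most two Farey tetrahedra with $r+s=1$, and they have $Q=e_1+e_2+e_l$. Suppose one occurs and the middle edge in $F_{34}$ is active, with $C=e_j+e_3+e_4$. The identity
$$B+2Q=C+(e_k+2e_l)+(2e_i+e_j)$$
then shows that the edge $BQ$ meets the interior of a triangle of the triangulation, which is impossible. Thus these tetrahedra and the middle edge contribute at most $2$.

Finally, $F_{12}$ contains at most $3$ active edges.
\end{proof}

\section{Rays and tripods on smooth tropical surfaces}\label{sec:rays}
Until the end of Section \ref{sec:special}, $X$ is a smooth tropical surface of degree $\delta\geq3$. The first lemma is a quantitative form of \cite[Lemma 6.2]{Vig}.

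\begin{lem}\label{lem:ray}
In the interior of a segment on $X$ with direction $\om_I$, the simplex $\sigma$ changes only at vertices of $X$.

Suppose $X$ contains the ray from $x$ in direction $\om_I$, and let $z$ be the minimum of $a_I$ on $\sigma(x)$. Then the interior of the ray contains exactly $z$ vertices of $X$. If $z=0$, then $\sigma(x)$ has an edge in $F_I$. If $z>0$, the values of $\sigma$ on the successive open pieces of the ray are edges $\eps_z,\dotsc,\eps_0$, with $a_I=\nu$ on $\eps_\nu$, and any two consecutive ones span a tetrahedron of $\Subdiv_X$.
\end{lem}
\begin{proof}
Let $y$ be an interior point. If $a_I$ is constant on $\sigma(y)$, then $\sigma$ is constant near $y$ on the segment. Otherwise the faces of $\sigma(y)$ where $a_I$ is maximal and minimal are disjoint, and each has at least two vertices. They are then opposite edges of a tetrahedron. Since it is elementary, the two values of $a_I$ differ by $1$. Far out on the ray we have $a_I=0$, and the lemma follows.
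\end{proof}

Following \cite{Vig}, we call the ray {\em trespassing} if $z>0$.

\begin{lem}\label{lem:vertex}
Suppose $X$ contains segments starting at $x$ in the directions $\om_k$, $\om_l$ and $\om_{ij}$. Let $z_k,z_l,z_{ij}$ be the minima of $a_k,a_l,a_{ij}$ on $\sigma(x)$, and put $m=\delta-z_k-z_l-z_{ij}$.
\begin{enumerate}[a)]
\item If $\sigma(x)$ is an edge, it is parallel to $e_i-e_j$, and $m=0$.
\item If $\sigma(x)$ is a triangle, then $m=1$, and the map $a\mapsto(a_k-z_k,\,a_l-z_l,\,a_{ij}-z_{ij})$ sends its vertices to the three unit vectors.
\item If $\sigma(x)$ is a tetrahedron with an edge in $F_{ij}$, then either $a_{ij}=1$ on the opposite edge, or, after possibly exchanging $k$ and $l$,
$$\sigma(x)=z_ke_k+z_le_l+T(k,l,i,j;M)\quad\text{with } M\in\mm_m.$$
\end{enumerate}
\end{lem}
\begin{proof}
Each of the three minima is attained at two or more vertices. The map in b) sends the vertices to non-negative triples with sum $m$, and its fibres are parallel to $e_i-e_j$. This gives a).

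For a triangle we must have $m>0$. Each coordinate of the map is nonzero at no more than one vertex, so the images are $m$ times the unit vectors. Two edge vectors of the triangle extend to a basis of the lattice $\{a\in\zz^4\mid\sum a_\nu=0\}$. The map $(a_k,a_l)$ sends this lattice onto $\zz^2$, and the two edge vectors into $m\zz^2$. Hence $(\zz/m)^2$ is cyclic, and $m=1$.

For c), let $A,B$ be the vertices in $F_{ij}$, with $(a_k,a_l)$ equal to $(\alpha+1,\beta)$ and $(\alpha,\beta+1)$, where $\alpha+\beta=\delta-1$. Let the other vertices $Q,P$ have $(a_i,a_j)$ equal to $b,b'$, with $|b|\leq|b'|$. Then $\det(b,b')=\pm1$. If $|b|=|b'|$, this common value divides the determinant and equals $1$. Otherwise $|b'|\geq2$, so $P_k+P_l<\alpha+\beta$, and we may assume $P_k<\alpha$. The minimum of $a_k$ is then attained at $P$ and $Q$. It follows that $Q_l>P_l$, so the minimum of $a_l$ is attained at $A$ and $P$. Subtracting $z_ke_k+z_le_l$ and using Lemma \ref{lem:matrices}a), we get the stated form.
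\end{proof}

\begin{dfn}
A {\em tripod} of type $ij$ on $X$ is a union $Y\sub X$ of three rays, its {\em legs}, with directions $\om_k,\om_l,\om_{ij}$ and a common starting point $w$, its {\em apex}. We write $\LL_Y$ for the set of lines of type $(ij)(kl)$ with vertices $v$ and $w$, where $v$ lies on the third leg and $\sigma(v)$ has an edge in $F_{ij}$.
\end{dfn}

By Lemma \ref{lem:ray}, $\LL_Y$ is a closed half-line in $\LL(X)$. Its members share two rays, so it is a two-point family in the sense of \cite{Vig}.

\section{Families of tropical lines on $X$}\label{sec:fam}
A {\em motion} on $X$ is a non-constant affine path $t\mapsto(v_t,w_t)$, $0\leq t\leq1$, of tropical lines on $X$ of one type. By shortening the path we always arrange that $\sigma(v_t)$ and $\sigma(w_t)$, and whether the line is degenerate, do not depend on $t$ for $t>0$. We denote these simplices by $\sigma(v)$ and $\sigma(w)$. Every family contains a motion.

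A {\em corner edge} is a segment with endpoints $(\delta-1)e_i+e_k$ and $(\delta-1)e_i+e_l$. The next result sharpens the case analysis in \cite[Section 8]{Vig}.

\begin{prop}\label{prop:motion}
With suitable naming of the vertices and indices, any motion on $X$ has type $(ij)(kl)$ and satisfies one of the following:
\begin{enumerate}[A)]
\item $\sigma(v)$ is an edge in $F_{ij}$, and $w_t$ is constant.
\item $\sigma(v)$ is an edge in $F_{ij}$, and $\sigma(w)$ is an edge in $F_{kl}$.
\item $\sigma(v)$ is the corner edge from $(\delta-1)e_i+e_k$ to $(\delta-1)e_i+e_l$, the triangle $\sigma(w)$ is spanned by $\sigma(v)$ and a point of $F_{kl}$, and $v_t$ moves parallel to $\om_i$.
\end{enumerate}
In cases A) and B), each $w_t$ is the apex of a tripod $Y$ of type $ij$, and $(v_t,w_t)\in\LL_Y$.
\end{prop}
\begin{proof}
Call an edge of the line {\em fixed} if its affine span does not depend on $t$, and {\em moving} otherwise. Choose $t>0$ so that no moving edge contains a vertex of $X$. We make two observations, which hold for $w$ as well as $v$. First, a moving ray at $v$ with direction $\om_i$ is not trespassing, so $\sigma(v)$ has an edge in $F_i$. Second, if $v_t$ is not constant, then $\sigma(v)$ is not a tetrahedron, and $a_I$ is constant on $\sigma(v)$ whenever an edge at $v$ with direction $\om_I$ is fixed.

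Suppose the lines are degenerate. At least three rays are moving, so $\sigma(v)$ has edges in three facets and must be a triangle. If the fourth ray is fixed, then $\sigma$ equals this triangle on its initial piece, so by Lemma \ref{lem:ray} it is not trespassing either. In any case the triangle has an edge in every facet, which means that its vertices have disjoint supports. Two of them are then vertices of $\Ga_\delta$. This is impossible, since the edges of $\Subdiv_X$ are primitive.

So the lines are non-degenerate for $t>0$. By the second observation and Lemma \ref{lem:vertex}b), if a non-constant vertex lies on a fixed edge, its simplex is an edge.

Suppose the middle edge is fixed. We may assume that $v_t$ is not constant. Both rays at $v$ are moving, so $\sigma(v)$ is an edge in $F_{ij}$. If $w_t$ is not constant, the same argument applies to $w$. We get A) or B), and the last statement is clear.

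Suppose the middle edge is moving. Then neither vertex is constant, and $\sigma$ has a constant value $\mu$ on the interior of the middle edge. If a ray at $v$ is fixed, then $\sigma(v)=\mu$ is an edge parallel to $e_k-e_l$. If a ray at $w$ is fixed, then $\mu$ is parallel to $e_i-e_j$. We may therefore assume that both rays at $w$ are moving. Lemma \ref{lem:vertex} at $w$, where $z_k=z_l=0$, gives $a_{kl}=m\leq1$ on $\mu$. If both rays at $v$ were moving, we would also get $a_{ij}\leq1$ on $\mu$, and $\delta\leq2$. So one of them, say the one with direction $\om_i$, is fixed, and the other is moving. Now $\mu$ lies in $F_j$, is parallel to $e_k-e_l$, and has $a_{kl}\leq1$. Hence it is the corner edge in C), and $m=1$. Lemma \ref{lem:vertex}b) gives the shape of $\sigma(w)$.
\end{proof}

Call a tripod of type $ij$ with apex $w$ {\em simple} if $\sigma(w)$ has an edge in $F_{ij}$, no other edge of $\sigma(w)$ lies in an edge of $\Ga_\delta$, and $\sigma(w)$ has no corner edge.

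\begin{lem}\label{lem:simple}
If $Y$ is a simple tripod, then $\LL_Y$ is a family. Different simple tripods give different families. A tripod of type $ij$ with apex $w$ is simple in each of these cases:
\begin{enumerate}[a)]
\item $\sigma(w)=te_l+T(k,l,i,j;M)$, where $M\in\mm_{\delta-t}$ and $0\leq t\leq\delta-3$.
\item $\delta=3$ and $\sigma(w)=\conv(2e_k+e_l,\ e_k+2e_l,\ e_i+e_k+e_l)$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider a motion starting at a line in $\LL_Y$. The simplices of both its vertices are faces of $\sigma(w)$. This rules out cases B) and C) of Proposition \ref{prop:motion}. In case A), the edge $\sigma(v)$ must be the edge of $\sigma(w)$ in $F_{ij}$. So the constant vertex is the one carrying $\om_k$ and $\om_l$, namely $w$, and the motion stays in $\LL_Y$. As $\LL(X)$ is a finite union of polyhedra, it follows that $\LL_Y$ is open in $\LL(X)$. It is also closed and connected, hence a family. Its only degenerate line has vertex $w$, and $\sigma(w)$ determines the type of $Y$. Thus $\LL_Y$ determines $Y$.

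In a) and b), any two vertices other than the pair in $F_{ij}$ have supports with a union of size at least three. It remains to see that no coordinate equals $\delta-1$ at two vertices. This is clear in b). In a), the values of $a_k$ are $\delta-t,\delta-t-1,0,0$, and $a_l\leq t+1\leq\delta-2$ at three of the vertices. If $a_i$ or $a_j$ were $\delta-1$ at two vertices, then $\delta-1$ would divide $\det M$.
\end{proof}

\section{Families on general tropical surfaces}\label{sec:general}
The following description of families corresponds to the classification by motifs in \cite{PV}, where the two cases for cubics are called 3I and 3J. We include a proof adapted to Definition \ref{def:general}.

\begin{prop}\label{prop:general}
Let $X$ be general. Then every family on $X$ is a half-line $\LL_Y$, with $Y$ a simple tripod. If $\delta\geq4$, the families are in bijection with the Farey tetrahedra of $\Subdiv_X$. If $\delta=3$, their number is at most the number of Farey tetrahedra plus the number of active edges.
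\end{prop}
\begin{proof}
In Lemma \ref{lem:ray}, the plane of each $\eps_\nu$ contains the whole affine span of the ray. In case C) of Proposition \ref{prop:motion}, the ray from $v_t$ in direction $\om_i$ has $z=\delta-1\geq2$. The edges $\eps_0,\eps_1,\eps_2$, together with a pair joining $\eps_0$ to $\eps_1$, form a forest. The plane of the last pair meets the span of the ray, so all four planes have a common point. Hence case C) does not occur, and every family meets $\LL_Y$ for some tripod $Y$.

Let $Y$ have type $ij$ and apex $w$, and let $z_k,z_l,z_{ij}$ be as in Lemma \ref{lem:vertex}. On a trespassing leg, call $\eps_{z-1},\dotsc,\eps_0$ the {\em outer edges}, and $\eps_{z-1}$ the {\em first} one. The outer edges of one leg are disjoint from each other and from $\sigma(w)$. The planes of all outer edges, and of all edges of $\sigma(w)$, pass through $w$. Since $X$ is general, a forest of outer edges has at most $3-\dim\sigma(w)$ edges.

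$\bullet$ $\dim\sigma(w)=1$. Here $z_k+z_l+z_{ij}=\delta\geq3$, and each summand is at most $2$. An outer edge shared by two legs is parallel to $e_i-e_j$, hence to $\sigma(w)$, so it is not the first outer edge of any leg. If some leg has two outer edges, they therefore form a forest with the first outer edge of another leg, which is not allowed. Otherwise there are three distinct outer edges, lying in $F_k$, $F_l$ and $F_{ij}$, and they must form a triangle. But then the third joins $\delta e_l$ to $\delta e_k$, which is impossible. So this case does not occur.

$\bullet$ $\dim\sigma(w)=2$. Here $z_k+z_l+z_{ij}=\delta-1\geq2$, and all outer edges equal one edge $\eps$. Thus each summand is at most $1$, and $\eps\sub F_I$ whenever $z_I=1$. No edge lies in three facets, so $z_k=z_l=1$, $z_{ij}=0$ and $\delta=3$. By Lemma \ref{lem:vertex}b), $\sigma(w)$ is the triangle in Lemma \ref{lem:simple}b), up to exchanging $i$ and $j$. By Lemma \ref{lem:ray}, $\eps$ is active. Furthermore $\eps$ determines $Y$: it determines the point $C$ of \eqref{eq:active}, hence $\sigma(w)$, and its plane meets the $1$-cell $\sigma(w)^\vee$ only in $w$.

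$\bullet$ $\dim\sigma(w)=3$. There are no outer edges, so $\sigma(w)$ has edges in $F_k$, $F_l$ and $F_{ij}$. In the first alternative of Lemma \ref{lem:vertex}c), no vertex lies in $F_{kl}$, so the edges in $F_k$ and $F_l$ cover all four vertices. The edge in $F_{ij}$ then joins $\delta e_l$ to $\delta e_k$, which is impossible. Hence $\sigma(w)$ is a Farey tetrahedron in $\Ga_\delta$.

Conversely, the vertex dual to a Farey tetrahedron is the apex of exactly one tripod, as the tetrahedron has only one edge in an edge of $\Ga_\delta$. Lemma \ref{lem:simple} completes the proof.
\end{proof}

\begin{theo}\label{theo:general}
Put $N_3=7$, and $N_\delta=2\varphi(\delta)$ for $\delta\geq4$. A general smooth tropical surface of degree $\delta\geq3$ carries at most $N_\delta$ families of tropical lines. There is an RE-triangulation of $\Ga_\delta$ such that every surface dual to it carries at least $N_\delta$ families.
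\end{theo}
\begin{proof}
The upper bound follows from Propositions \ref{prop:general}, \ref{prop:packing} and \ref{prop:cubic}.

For the construction, apply Lemma \ref{lem:chimney} to the triangulation $\kb$ of Lemma \ref{lem:base}, choosing the elements of $R_0$ larger than those of all other $R_b$. The column of $0$ consists of the lattice points of $F_{ij}$. The resulting triangulation contains
\begin{equation}\label{eq:tetra}
\conv(\eps,\hat b,\hat b')
\end{equation}
for every primitive edge $\eps\sub F_{ij}$ and every Farey triangle $\conv(0,b,b')$. Let $X$ be any surface dual to it.

Each of the $\varphi(\delta)$ primitive vectors $b'$ with $|b'|=\delta$ belongs to two Farey triangles, in which $|b|<\delta$. If $\eps$ is the edge ending at $\delta e_k$, then \eqref{eq:tetra} is a Farey tetrahedron by Lemma \ref{lem:matrices}a). Its dual vertex is the apex of a simple tripod. By Lemma \ref{lem:simple} this gives $2\varphi(\delta)$ families.

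For $\delta=3$ we need three more. Put $C=e_i+e_j+e_l$, $D=2e_i+e_j$ and $E=e_i+2e_j$. These are the tops over $(1,1)$, $(2,1)$ and $(1,2)$. The latter three points span a triangle of $\kb$, since it is enclosed by Farey triangles and the boundary. Let $\eps$ be any of the three primitive edges in $F_{ij}$. On the plane of $\eps$, the difference $x_l-x_k$ is constant, so $f$ restricts to a tropical polynomial in $(x_i,x_j)$. The cells of its subdivision are projections of simplices of $\Subdiv_X$, so it defines a plane curve dual to $\kb$. By \eqref{eq:tetra}, the largest term in the column of $(1,1)$ on this plane is that of $C$ alone. Hence the curve has a vertex $w$ with $\sigma(w)=\conv(C,D,E)$.

The edges of the curve leaving $w$ in directions $\om_i$ and $\om_j$ end at the points dual to $\conv(\eps,C,E)$ and $\conv(\eps,C,D)$. Since $\eps\sub F_i\cap F_j$, both extend to rays on $X$. Since $DE\sub F_{kl}$, the ray from $w$ in direction $\om_{kl}$ lies on $X$ too. So $w$ is the apex of a tripod of type $kl$, which is simple by Lemma \ref{lem:simple}b). The three edges $\eps$ have distinct parallel planes, and we get three further families.
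\end{proof}

\section{Families on arbitrary smooth tropical surfaces}\label{sec:special}
On a special surface the legs of a tripod may trespass many times. We first bound the number of trespassing rays in a plane.

\begin{lem}\label{lem:plane}
In a plane $x_i-x_j=\mathrm{const}$, at most $2\delta-1$ classical lines contain a trespassing ray on $X$ with direction $\om_k$.
\end{lem}
\begin{proof}
Normalize $x_i=0$, so that $x_j$ is constant on the plane. For $\nu=0,1$, the maximum of the terms of $f$ with $a_k=\nu$ is $\nu x_k+f_\nu(x_l)$, where $f_\nu$ is convex and piecewise linear with at most $\delta-\nu$ breakpoints. Along a trespassing ray, these maxima are attained on the edges $\eps_0$ and $\eps_1$ of Lemma \ref{lem:ray}. These edges are not parallel, so $a_l$ is non-constant on one of them. Thus the value of $x_l$ on the ray is a breakpoint of $f_0$ or $f_1$.
\end{proof}

\begin{theo}\label{theo:special}
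A smooth tropical surface of degree $\delta\geq3$ carries at most $141\,\delta^2$ families of tropical lines. There exists one with at least $\frac12\sum_{m\leq\delta}\varphi(m)$ families.
\end{theo}
\begin{proof}[Proof of the upper bound]
Every family meets some $\LL_Y$, or contains a motion as in case C) of Proposition \ref{prop:motion}.

Consider case C). There are $12$ choices of the ordered pair $(i,j)$, and at most $\delta+1$ choices of the triangle $\sigma(w)$. The ray from $v_t$ in direction $\om_i$ is trespassing, and lies in the plane of the corner edge. By Lemma \ref{lem:plane} there are at most $2\delta-1$ choices of its span $\Lambda$. Given these data, the lines of type $(ij)(kl)$ with $v\in\sigma(v)^\vee\cap\Lambda$ and $w\in\sigma(w)^\vee$ all lie on $X$, and they form a convex set. So case C) accounts for at most $12(\delta+1)(2\delta-1)\leq27\delta^2$ families.

Next we count the families meeting $\LL_Y$, where $Y$ is a tripod of a fixed type $ij$, with apex $w$. Far out on the third leg, $\sigma$ is one of the $\delta$ primitive edges $\eps\sub F_{ij}$. Call a tetrahedron {\em thin} if it is spanned by such an $\eps$ and an edge on which $a_{ij}=1$. Its two facets through $\eps$ lie in $F_i$ and $F_j$, so it is the only tetrahedron of $\Subdiv_X$ containing $\eps$. By Lemma \ref{lem:vertex} there are three cases.

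$\bullet$ $z_{ij}>0$. The third leg passes through the vertex dual to a thin tetrahedron, so it spans one of at most $\delta$ classical lines. Fix such a line. All the tripods in question lie in the plane $x_i-x_j=\mathrm{const}$ through it. By Lemma \ref{lem:plane}, at most $2(2\delta-1)$ of them have $z_k>0$ or $z_l>0$. If $\sigma(w)$ is not an edge, then $a_{ij}$ is non-constant on it, so $w$ is one of the at most $\delta$ breakpoints of $f$ on the line. For the remaining tripods, $\sigma(w)$ is an edge in $F_{kl}$. Their apexes fill a half-line, and their sets $\LL_Y$ lie in a single family. This case gives fewer than $5\delta^2$ families.

$\bullet$ $z_{ij}=0$, and $\sigma(w)$ is a triangle or a thin tetrahedron. Fix $\eps$. By Lemma \ref{lem:vertex}b), a triangle $\sigma(w)$ lies in $F_i$ or $F_j$, which leaves two choices, and it has $z_k+z_l=\delta-1>0$. Say it lies in $F_j$ and $z_k>0$. The dual $1$-cell has direction $\om_j$, so the legs in direction $\om_k$ starting on it lie in one plane $x_i-x_l=\mathrm{const}$. By Lemma \ref{lem:plane} it contains at most $2\delta-1$ apexes. This case gives at most $\delta(2(2\delta-1)+1)<4\delta^2$ families.

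$\bullet$ $\sigma(w)=z_ke_k+z_le_l+T(k,l,i,j;M)$, up to exchanging $k$ and $l$. If $z_k=0$, this tetrahedron is determined by its edge in $F_k$, and $\Subdiv_X$ has $\frac32\delta(\delta+1)\leq2\delta^2$ edges in $F_k$. If $z_k>0$, the leg in direction $\om_k$ passes through a vertex dual to a tetrahedron in the slab $0\leq a_k\leq1$. By volume there are fewer than $3\delta^2$ of these. Since $a_k$ is maximal at only one vertex of $\sigma(w)$, the leg cannot be prolonged beyond $w$ on $X$, so its span determines $w$. Allowing for the exchange of $k$ and $l$, this case gives at most $10\delta^2$ families.

There are six types $ij$, so the total is at most $27\delta^2+6\cdot19\delta^2=141\,\delta^2$.
\end{proof}

\begin{proof}[Proof of the lower bound]
We again apply Lemma \ref{lem:chimney} to the triangulation of Lemma \ref{lem:base}, with $g(0)=0$, but now with special sets $R_b$. Let $R_0=\{0,1,\dotsc,\delta-1\}$. Then $h_0$ has slope $z$ on $J_z$, where $J_0=(-\infty,0]$ and $J_z=[z-1,z]$ for $1\leq z<\delta$.

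Select every second Farey triangle, starting with the first. Two selected triangles share only the vertex $0$. Let $\conv(0,b,b')$ be one of them, with $|b|<|b'|$, and put
$$t=\delta-|b'|\leq\delta-3,\qquad c=|b'|-|b|\geq1.$$
For $0\leq z\leq t$ choose a set $S_z$ in the interior of $J_z$, as follows. If $z<t$, it consists of two points symmetric about the midpoint of $J_z$, or of a single point when $z=0$. The set $S_t$ consists of $c+1$ points whose distances to $t$ add up to $1$, or of any $c$ points when $t=0$. Put
$$R_{b'}=S_{t-1}\cup S_{t-3}\cup\dotsb,\qquad R_b=S_t\cup S_{t-2}\cup\dotsb.$$
These sets have $t$ and $t+c$ elements, as required. None of the chosen points is forced to have a particular value. We can therefore do this for all selected triangles, and choose the remaining sets, so that the sets of different columns are disjoint.

The function $h_{b'}$ has the same slope as $h_0$ on $J_t,J_{t-2},\dotsc$, and the same increment as $h_0$ over each of the other bounded intervals $J_z$ with $z<t$. It is convex and non-decreasing. Hence there is a constant $\beta'$ such that
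$$h_{b'}+\beta'\leq h_0\ \text{ on }(-\infty,t],\quad\text{with equality on }J_t\cup J_{t-2}\cup\dotsb.$$
In the same way there is a constant $\beta$ such that
$$h_b+\beta\leq h_0\ \text{ on }(-\infty,t],\quad\text{with equality on }\{t\}\cup J_{t-1}\cup J_{t-3}\cup\dotsb.$$
Let $w$ be the point with $w_k=0$ and $w_l=t$ for which
$$Ng(b)+\inner b{(w_i,w_j)}=\beta,\qquad Ng(b')+\inner{b'}{(w_i,w_j)}=\beta'.$$
For $b''\notin\{0,b,b'\}$, the number $Ng(b'')+\inner{b''}{(w_i,w_j)}$ tends to $-\infty$ as $N\to\infty$, while $h_{b''}-h_0$ is bounded on $(-\infty,t]$. Thus for large $N$, only the columns of $0$, $b$ and $b'$ contribute to \eqref{eq:chimney} on the ray from $w$ in direction $\om_l$. At each point of this ray, the maximum is attained by the column of $0$ and by one of the other two. So the ray lies on $X$.

At $w$ all three columns attain the maximum. Since $t\in R_0$, and all elements of $R_b$ and $R_{b'}$ are less than $t$, we get $\sigma(w)=te_l+T(k,l,i,j;M)$, where $M$ has rows $b$ and $b'-b$. This tetrahedron has edges in $F_k$ and $F_{ij}$, so $w$ is the apex of a tripod. By Lemma \ref{lem:simple}a), the selected triangles give distinct families.
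\end{proof}

\section{Tropical linear spaces on higher dimensional hypersurfaces}\label{sec:higher}
In this section the coordinates are indexed by $0,\dotsc,n$. Let $K$ be an algebraically closed field with a valuation onto $\rr$, and let $\ell_0,\dotsc,\ell_n$ be linear forms on $K^{d+1}$, any $d+1$ of which are independent. The points $(-\val\ell_0(y),\dotsc,-\val\ell_n(y))$ with finite coordinates form a {\em tropical $d$-plane} in $\rr^n$.

Through their tropical Pl\"ucker coordinates, these planes are parametrized by the tropical Grassmannian. This is a fan of dimension $(d+1)(n-d)$, whose lineality space contains the $n$-dimensional space of translations \cite{SS}. The planes lying on a tropical hypersurface $X$ form a finite union of polyhedra $\LL_d(X)$ \cite{La}.

\begin{lem}\label{lem:dimbound}
Every tropical hypersurface $X\sub\rr^n$ has $\dim\LL_d(X)\leq(d+1)(n-d-1)$.
\end{lem}
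\begin{proof}
Otherwise $\LL_d(X)$ contains a polyhedron of codimension at most $d$ in a maximal cone of the Grassmannian. The translations parallel to this polyhedron form a subspace $W\sub\rr^n$ with $\dim W\geq n-d$. For $L$ in its relative interior, $L+u\sub X$ for all small $u\in W$. Choose a set $I$ of $d$ indices such that $W$ and the $e_i$, $i\in I$, span $\rr^n$. Taking $y$ near a nonzero common zero of the $\ell_i$, $i\in I$, we see that $L$ contains a translate of the cone spanned by the $-e_i$, $i\in I$. Then $X$ has interior points in $\rr^n$, a contradiction.
\end{proof}

Consider a tree on $\{0,\dotsc,n\}$ with root $0$, and let $i^*$ be the parent of $i$. Its {\em tree simplex} has the vertices $\delta e_0$ and $(\delta-1)e_{i^*}+e_i$, for $i=1,\dotsc,n$.

\begin{lem}\label{lem:tree}
Every tree simplex belongs to an RE-triangulation of $\Ga_\delta^n$.
\end{lem}
\begin{proof}
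We use induction on $n$, the case $n=0$ being trivial. Let $l$ be a child of $k=0$, and let $\pi$ be as in Section \ref{sec:constr}. It identifies the vertices $\delta e_0$ and $(\delta-1)e_0+e_l$, and maps the simplex onto the tree simplex $\tau$ of the tree with the edge $0l$ contracted. By induction, $\tau$ belongs to an RE-triangulation. Apply Lemma \ref{lem:chimney}, letting $0$ be the least element of $R_{\delta e_0}$, and giving $R_{\pi(a)}$ exactly $a_l$ negative elements for each of the other vertices $a$. The choice $y=0$ yields the required simplex.
\end{proof}

\begin{lem}\label{lem:blocks}
Partition $\{0,\dotsc,n\}$ into nonempty blocks $I_0=\{0\},I_1,\dotsc,I_{d+1}$. Suppose $\tau\in\Subdiv_X$ has at least two vertices supported on the union of any two blocks. Then
$$\dim\LL_d(X)\geq n-\dim\tau+d(n-d-1).$$
\end{lem}
\begin{proof}
For $s=1,\dotsc,d+1$ choose $j_s\in I_s$, and set $\ell_{j_s}=y_s$. Set $\ell_0=y_1+\dotsb+y_{d+1}$. For each of the remaining $n-d-1$ indices $j$, with $j\in I_s$ say, set
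$$\ell_j=y_s+\sum_{r\neq s}c_{jr}y_r,\qquad\val c_{jr}>0.$$
Any matrix of coefficients with nonzero entries can be given this pattern of ones by scaling rows and columns. So the Pl\"ucker coordinates are nonzero polynomials in the $c_{jr}$. For any prescribed valuations, a generic choice of the $c_{jr}$ therefore defines a tropical $d$-plane $L$.

Let $x\in L$ come from a vector $y$, scaled so that $\min_s\val y_s=0$. Among the residues of $y_1,\dotsc,y_{d+1}$ and of their sum, at least two are nonzero. Hence $x\leq0$, and $x$ vanishes on two blocks. If $u\in\tau^\vee$, then no term of $f$ is larger at $u+x$ than at $u$, and two terms belonging to $\tau$ are unchanged. Thus $u+L\sub X$.

The tropical Pl\"ucker coordinates of $u+L$ determine linearly the numbers $u_j-u_{j_r}-\val c_{jr}$, where $c_{jr}$ now denotes any coefficient of a form $\ell_j$ with $j\notin\{j_1,\dotsc,j_{d+1}\}$. From the coefficients equal to $1$ we recover $u$, and from the others their $d(n-d-1)$ free valuations. Since $\dim\tau^\vee=n-\dim\tau$, the bound follows.
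\end{proof}

\begin{theo}\label{theo:higher}
Let $\delta,d\geq1$ and $n\geq2d+1$. There is an RE-triangulation of $\Ga^n_\delta$ such that every hypersurface $X$ dual to it satisfies
\begin{align*}
\dim\LL_d(X)&=(d+1)(n-d-1)&&\text{if }n\geq2d+2,\\
\dim\LL_d(X)&\geq d^2&&\text{if }n=2d+1.
\end{align*}
\end{theo}
\begin{proof}
Let $n\geq2d+2$. Apply Lemma \ref{lem:tree} to the path with $i^*=i-1$. Its tree simplex has a face $\tau$ of dimension $d+1$ with vertices $\delta e_0$ and $(\delta-1)e_{2s-1}+e_{2s}$, for $s=1,\dotsc,d+1$. Take $I_s=\{2s-1,2s\}$, adding any remaining indices to the last block. Each block supports a vertex of $\tau$, so Lemmas \ref{lem:blocks} and \ref{lem:dimbound} give the equality.

Let $n=2d+1$. Take the tree simplex $\tau$ with vertices
$$\delta e_0,\quad(\delta-1)e_0+e_1,\quad(\delta-1)e_1+e_{2s},\quad(\delta-1)e_{2s}+e_{2s+1}\qquad(s=1,\dotsc,d),$$
and the blocks $\{0\}$, $\{1\}$ and $\{2s,2s+1\}$. Any two blocks together support at least two vertices of $\tau$, so Lemma \ref{lem:blocks} gives the inequality.
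\end{proof}

\begin{remark}\label{rem:lef}
If $\delta\geq2$ and $d<n\leq2d$, known results imply that a smooth $X$ contains no tropical $d$-plane, by the same argument as over $\mathbb C$. Let $\overline X$ be the closure of $X$ in $\mathbb{TP}^n$. By the Lefschetz theorem \cite[Theorem 1.1]{ARS}, the inclusion induces isomorphisms on the integral tropical homology groups $H_{p,q}$ for $p+q<n-1$, and hence on cohomology in the same range. Put $p=n-1-d$, so that $2p<n-1$. By Poincar\'e duality \cite[Theorem 5.3]{JRS}, every class in $H_{d,d}(\overline X)$ is the cap product of $[\overline X]$ with a class in $H^{p,p}(\overline X)\cong H^{p,p}(\mathbb{TP}^n)$. Its image in $H_{d,d}(\mathbb{TP}^n)\cong\zz$ is therefore divisible by $\delta$, whereas the class of a tropical $d$-plane is a generator.
\end{remark}

\end{document}
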